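\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\con}{\mathcal{A}}
\newcommand{\gau}{\mathcal{G}}
\newcommand{\orb}{\mathcal{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

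\begin{document}

\begin{center}
{\LARGE\bf Metric Rigidity of the Gauge Orbit Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The space of connections modulo gauge transformations is studied as a metric
space with the $L^2$-distance. The gauge group $G$ is compact, simple and
simply connected, and the base $M$ is a closed Riemannian manifold of any
dimension $d\geq2$. It is shown that every isometry between open subsets of
two such spaces, or of their completions, comes from an isometry of the base
manifolds (a conformal map if $d=2$) and an isomorphism of the adjoint
bundles. Thus, any open piece of the generic stratum determines $M$, $G$ and
the whole stratified space. In fact, the curvature tensor at a single smooth
irreducible orbit determines $M$, $G$ and the connection. The isometry group
is computed. It consists of the symmetries of $M$, the centre symmetries and
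the outer automorphisms of $G$.
\\[2mm]
{\it Subj.~Class.:} Differential Geometry
\end{abstract}

\section{Introduction}

Much of what distinguishes a non-abelian gauge theory from electrodynamics is
visible in the shape of its configuration space, the set of connections modulo
gauge transformations. This set carries two natural structures. One is the
stratification by orbit types. The other is the distance induced by the
$L^2$-norm, which in the Hamiltonian picture is the metric defined by the
kinetic energy.

The stratification was constructed by Kondracki and Rogulski \cite{KoRo}. For
$\SU n$ and $d\leq4$, Rudolph, Schmidt and Volobuev classified the strata
\cite{RSV1} and determined their partial ordering \cite{RSV2}. The resulting
ordered set depends on the base manifold only through its cohomology. The
metric was studied by Singer \cite{Singer} and by Babelon and Viallet
\cite{BV}, who computed its curvature on the generic stratum. Feynman
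\cite{Feynman} and Singer proposed to read the mass gap from this geometry;
see \cite{MMM} for a later account. Orland \cite{Orland} considered the
complete metric space formed by square integrable connections.

Such proposals raise the question of how much of the theory the geometry of
the orbit space contains. A closely related question is whether this geometry
has symmetries, possibly non-local or defined only on a part of the generic
stratum, beyond the evident ones. For the abelian theory on a sphere the
completed orbit space is a Hilbert space, which remembers nothing and has an
enormous symmetry group. In the present paper both questions are answered for
simple, simply connected gauge groups. Every isometry between open subsets of
two orbit spaces is induced by a map of the base manifolds and a bundle
isomorphism (Theorem \ref{Tmain} and Corollary \ref{CSob}). No
differentiability or locality of the isometry is assumed. Hence, for $d\geq3$
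an arbitrarily small ball determines the Riemannian manifold, the gauge group,
the magnetic energy, and all nongeneric strata with their ordering. For $d=2$
it determines the conformal structure.

The model for such a statement is Royden's theorem on Teichm\"uller space
\cite{Royden}. Among infinite dimensional $L^2$-geometries, isometries have
been determined for the space of K\"ahler metrics by Lempert \cite{Lempert}
and Darvas \cite{Darvas}, and for the space of Riemannian metrics by Lenze
\cite{Lenze}. In those spaces the metric tensor is given by a local formula.
Here it involves a Green's operator, because of the passage to the quotient.
For finite dimensional orthogonal representations, Mendes \cite{Mendes} proved
that isometries of the orbit space lift if they lie in the identity component,
and that in general they do not. In gauge theory, Groisser and Parker
\cite{GP} recovered a simply connected definite $4$-manifold as the metric
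boundary of an instanton moduli space, and Torre \cite{Torre} classified the
natural local symmetries of the field equations. To our knowledge, the
isometries of the gauge orbit space have not been determined before.

Section \ref{Scompl} describes the completed orbit space, and in Section
\ref{Spaths} its curvature is expressed through the distance. The key
observation is that, up to compact operators, the curvature operators are the
compressions to the horizontal space of the operators $\ad\xi$. As in the
symbol calculus of Toeplitz operators, the section $\xi$ can be recovered by
testing with rapidly oscillating forms. This is prepared in Section
\ref{Sosc}, and used in Section \ref{Srec} to reconstruct $M$, the bundle and
the connection from the curvature at one point. The last part of the
reconstruction is in the spirit of the theorem that diffusion determines the
manifold \cite{ABE}. In Section \ref{Siso} the isometries are characterized
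and their group is computed. Finally, for $\SU2$ we describe how this group
acts on the Hasse diagrams of \cite{RSV2}.

\section{The Completed Gauge Orbit Space}
\label{Scompl}

Throughout, $M$ is a closed connected Riemannian manifold of dimension
$d\geq2$, and $G$ is a compact, simple, simply connected Lie group with Lie
algebra $\g$ and centre $Z(G)$. Let $P$ be a principal $G$-bundle over $M$ and
$E=P\times_G\g$. Primed symbols refer to a second set of such data. It is not
assumed that $d'=d$ or $G'=G$.

The fibres of $E$ carry the negative of the Killing form. Pointwise scalar
products and norms are written $(\cdot,\cdot)$ and $|\cdot|$, those of $L^2$
are written $\la\cdot,\cdot\ra$ and $\|\cdot\|$. We identify $u\in E$ with
$\ad u\in\End E$. This is isometric for the Hilbert--Schmidt norm. The
operator norm is denoted by $|\cdot|_\op$. A {\it form} is an $E$-valued
$1$-form. We fix finitely many smooth sections $e_j$ of $E$ such that
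$v=\sum_j(v,e_j)e_j$ for all $v\in E$. Then
\begin{equation}\label{Gframe}
\sum\nolimits_j|e_j|^2=\dim\g\,,\qquad\sum\nolimits_j(\ad e_j)^2=-1\,.
\end{equation}

Let $\con$ be the affine space of connections of class $L^2$, and let $\gau$
be the group of sections of $P\times_GG$ of class $W^{1,2}$. It acts
isometrically by $A^{(g)}=g^{-1}Ag+g^{-1}\diff g$. We put
$$
\orb(P)=\con/\gau\,,\qquad\rho([A],[B])=\inf_{g\in\gau}\|B^{(g)}-A\|\,.
$$
For forms $X,Y$, for $w=\Ad g-1$ and for a bounded section $\xi$ of $E$ of
class $W^{1,2}$ one has
\begin{align}
(A+Y)^{(g)}-(A+X)&=(\Ad g)^{-1}\left(Y-X+\nabla_Aw+Yw-wX\right),\label{Gw}\\
A^{(\exp\xi)}&=A+\int_0^1e^{-s\ad\xi}\,\nabla_A\xi\,\diff s\,.\label{Gexp}
\end{align}
If the sequence $A^{(g_n)}$ is bounded, then $g_n$ is bounded in $W^{1,2}$. A
subsequence converges weakly and almost everywhere to some $g\in\gau$, and
along it $A^{(g_n)}\rightharpoonup A^{(g)}$. Hence the infimum is attained
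(cf.~\cite{DZ}), and $\rho$ is a complete metric. We call $B$ {\it nearest} to
$A$ if $\|B-A\|=\rho([A],[B])$.

For $A\in\con$, let $W_A$ be the Hilbert space of sections
$\xi\in L^2\cap W^{1,1}$ of $E$ with $\nabla_A\xi\in L^2$. Its bounded
elements are the bounded sections of class $W^{1,2}$, for every $A$. Kato's
inequality $|\diff|\xi||\leq|\nabla_A\xi|$ holds. The truncations
$\xi_R=\min(1,R/|\xi|)\,\xi$ obey $|\nabla_A\xi_R|\leq|\nabla_A\xi|$ and
converge to $\xi$ in $W_A$. By mollifying them one sees that smooth sections
are dense. The embedding $W_A\to L^2$ is compact. Indeed, on a bounded subset
the $\xi_R$ are bounded in $W^{1,2}$ for each $R$, while $\xi-\xi_R$ is
uniformly small in $L^2$ for large $R$, because $|\xi|$ is bounded in some
$L^q$ with $q>2$. All this applies to sections of $\End E$ as well.

For an integer $k$ with $2k>d$, let $\orb^k(P)$ be the usual orbit space of
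connections of class $W^{k,2}$ modulo gauge transformations of class
$W^{k+1,2}$. We shall use the following remark repeatedly.
\begin{quote}
(R) A bundle isomorphism $\Phi$ of class $W^{1,2}$ which carries one
connection of class $W^{k,2}$ into another is of class $W^{k+1,2}$.
\end{quote}
This follows by bootstrapping in the local equation
$\diff\Phi=\Phi A-A'\Phi$. In particular, $\orb^k(P)$ is a dense subset of
$\orb(P)$. The next proposition shows that $\rho$ does not change if the
infimum is taken over smooth $g$ only. Thus, $\orb(P)$ is the metric
completion of $\orb^k(P)$ for its own $L^2$-distance.

\begin{Proposition}\label{Pdense}
Smooth gauge transformations are dense in $\gau$ with respect to $W^{1,2}$.
\end{Proposition}
\begin{proof}
For trivial $P$ this is a case of a theorem of Haj{\l}asz \cite{Hajlasz}. We
use the averaging device of Hardt and Lin \cite{HL}. As $G$ is simply
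connected, $\exp$ maps $\{u\in\g:|u|_\op<2\pi\}$ diffeomorphically onto the
complement of a closed set of singular elements, and this set has codimension
at least $3$ \cite[Ch.~V]{BtD}. The inverse $\log$ is bounded and equivariant.
At $\exp H$, with $H$ in a Cartan subalgebra, its derivative is bounded by
$C\max_\alpha|\sin(\alpha(H)/2)|^{-1}$, where $\alpha$ runs through the roots.
By Weyl's integration formula, $\log\in W^{1,2}(G,\g)$. Choose smooth
equivariant maps $\ell_n:G\to\g$ converging to $\log$ in $W^{1,2}$.

Let $g\in\gau$ and $a_s=\exp\sum_js_je_j$, with $s$ in a small ball. For each
$x$, the image of $\diff s$ under $s\mapsto a_s(x)^{-1}g(x)$ is bounded by a
fixed multiple of Haar measure. The chain rule and Fubini's theorem give
$$
\int\|(\ell_n-\ell_m)(a_s^{-1}g)\|^2_{W^{1,2}(M)}\,\diff s
\leq C_g\,\|\ell_n-\ell_m\|^2_{W^{1,2}(G)}\,.
$$
Hence $\xi=\log(a_s^{-1}g)$ is of class $W^{1,2}$ for almost every $s$. Now
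$g=a_s\exp\xi$, and it suffices to approximate $\xi$ by uniformly bounded
smooth sections.
\end{proof}

\begin{Proposition}\label{Ptriv}
$P$ has a section of class $W^{1,2}$. Consequently, $\orb(P)$ is isometric to
$\orb(M,G):=\orb(M\times G)$.
\end{Proposition}
\begin{proof}
Triangulate $M$. Since $G$ is $2$-connected, $P$ has a Lipschitz section over
the $3$-skeleton. Extend it successively over the simplices of dimension
$j\geq4$, keeping it constant along rays from the barycentre in a smooth
trivialization over the simplex. As $j>2$, such an extension of boundary values
of class $W^{1,2}$ is of class $W^{1,2}$.
\end{proof}

By an {\it isomorphism} $\varphi:M'\to M$ we mean an isometry if $d\geq3$ and
a conformal diffeomorphism if $d=2$. Such maps preserve the $L^2$-norm of
$1$-forms. The automorphisms of $M$ in this sense form a group $\Aut M$. A
{\it geometric equivalence} consists of an isomorphism $\varphi:M'\to M$ and
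an isomorphism $\Phi:\varphi^*E\to E'$ of Lie algebra bundles of class
$W^{1,2}$. It transports sections, forms and connections, and we write
$\Phi_*$ for this operation. Since $G$ and $G'$ are simply connected, it also
transports $\gau$ onto $\gau'$. Hence it induces an isometry
$\orb(P)\to\orb(P')$.

\section{Shortest Paths and Curvature}
\label{Spaths}

A connection $A\in\con$ is {\it irreducible} if its stabilizer in $\gau$ is
$Z(G)$. In that case $W_A$ contains no nonzero parallel section, because such a
section has constant length and exponentiates into the stabilizer. By
compactness, $\|\xi\|\leq C\|\nabla_A\xi\|$. We then equip $W_A$ with the
scalar product
$$
\la\xi,\zeta\ra_A=\la\nabla_A\xi,\nabla_A\zeta\ra
$$
and the corresponding norm $\|\cdot\|_A$. The orthogonal complement $H_A$ of
$\nabla_AW_A$ is the space of {\it horizontal} forms, and $\Pi_A$ is the
orthogonal projection onto it. By \eqref{Gexp}, if $B$ is nearest to $A$, then
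$B-A\in H_A$. Since $E$ is a parallel subbundle of $\End E$, horizontal forms
are also orthogonal to the term $\nabla_Aw$ in \eqref{Gw}. The subscript $A$ is
dropped from $\nabla$ and $\Pi$ where no confusion is possible.

\subsection{Lemmata about Irreducible Connections}

\begin{Lemma}\label{LPoin}
Let $A$ be irreducible. There is $C$ such that $\|w\|\leq C\|\nabla w\|$ for
all $w=\Ad g-1$, $g\in\gau$.
\end{Lemma}
\begin{proof}
Otherwise there are $w_n=\Ad g_n-1\neq0$ with $\|\nabla w_n\|=o(\|w_n\|)$. By
\eqref{Gw}, $A^{(g_n)}\to A$. Along a subsequence, $g_n$ converges almost
everywhere to an element of the stabilizer, so $w_n\to0$ almost everywhere. We
may also assume that $w_n/\|w_n\|$ converges in $L^2$ and almost everywhere to
a parallel section $v\neq0$ of $\End E$. The component of $w_n$ orthogonal to
$E$ is $O(|w_n|^2)$. Hence $v$ is a section of $E$, which is impossible.
\end{proof}

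\begin{Lemma}\label{Lopen}
The irreducible orbits form an open subset of $\orb(P)$. The orbits of smooth
irreducible connections are dense.
\end{Lemma}
\begin{proof}
Let $A$ be irreducible and let $g\notin Z(G)$ stabilize $B$. For every power of
$g$, the section $w=\Ad g^m-1$ is $B$-parallel and has constant length. For a
suitable $m$ this length is at least $1$. Then
$(\vol M)^{1/2}\leq\|w\|\leq C\|\nabla_Aw\|\leq C'\|A-B\|$. This proves
openness.

Choose $u,v$ generating $\g$ \cite{Kuranishi}. At arbitrarily small cost in
$L^2$, a smooth connection can be modified so that it equals
$u\,\diff x^1+v\,\diff x^2$ on a small ball. There the curvature and its
covariant derivatives span $\g$. An element of the stabilizer commutes with
them, and is therefore central.
\end{proof}

\subsection{Shortest Paths}

A {\it shortest path} of speed $c$ is a curve with
$\rho(\gamma(s),\gamma(t))=c|s-t|$. If $A+X$ is nearest to $A$, then $[A+tX]$,
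$0\leq t\leq1$, is a shortest path of speed $\|X\|$. The following converse is
the usual argument for isometric actions; cf.~\cite[\S5]{Orland}.

\begin{Lemma}\label{Lpath}
Let $\gamma$ be a shortest path of speed $c$, let $0$ be an interior point of
its domain, and let $\gamma(0)=[A]$. There is a form $X$ with $\|X\|=c$ such
that, for all $t$, $A+tX$ is the only representative of $\gamma(t)$ nearest
to $A$.
\end{Lemma}
\begin{proof}
For $s<0<t$, let $A_s$ and $A_t$ be any representatives of $\gamma(s)$ and
$\gamma(t)$ nearest to $A$. Then
$c(t-s)\leq\|A_t-A_s\|\leq\|A_t-A\|+\|A-A_s\|=c(t-s)$. Equality in the triangle
inequality gives $(A_t-A)/t=(A_s-A)/s$.
\end{proof}

Thus, shortest paths do not branch. Applying the lemma at an interior point and
then a gauge transformation, we also see that every shortest path starting at
$[A]$ has the form $[A+tX]$, where $X\in H_A$ and $\|X\|$ is the speed.

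\begin{Lemma}\label{Ltan}
Let $A$ be irreducible and let $X,Y$ be forms of class $L^2$. Then
$$
\lim_{s\downarrow0}s^{-1}\rho([A+sX],[A+sY])=\|\Pi(Y-X)\|\,.
$$
If $A+sY_s$ is a representative of $[A+sY]$ nearest to $A$, then
$Y_s\to\Pi Y$ as $s\downarrow0$.
\end{Lemma}
\begin{proof}
Using $g=\exp s\xi$ with smooth $\xi$, the upper limit is at most
$\|Y-X+\nabla\xi\|$, hence at most $\|\Pi(Y-X)\|$. Let $g_s$ realize the
distance and let $w_s=\Ad g_s-1$. By \eqref{Gw}, the quotient in question is
the norm of
$$
V_s=Y-X+s^{-1}\nabla w_s+Yw_s-w_sX\,.
$$
The $w_s$ are uniformly bounded, so $\|\nabla w_s\|=O(s)$. By Lemma
\ref{LPoin}, $w_s\to0$ in measure, and therefore $Yw_s-w_sX\to0$ in $L^2$. It
follows that $\la V_s,\Pi(Y-X)\ra\to\|\Pi(Y-X)\|^2$. Together with the upper
bound this yields $V_s\to\Pi(Y-X)$. For $X=0$ we have
$Y_s=(\Ad g_s)^{-1}V_s$, which gives the second assertion.
\end{proof}

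\begin{Lemma}\label{Ltwo}
Let $A$ be irreducible and $X\in H_A$.

{\rm(a)} There is $\varepsilon>0$, depending only on $A$, such that
$\|X\|_\infty\leq\varepsilon$ implies that $[A+tX]$, $|t|\leq1$, is a shortest
path of speed $\|X\|$.

{\rm(b)} If $[A+tX]$, $|t|\leq1$, is a shortest path of speed $\|X\|$, then
$\|[X,\xi]\|\leq\|\xi\|_A$ for all $\xi\in W_A$.
\end{Lemma}
\begin{proof}
The path has the stated property iff $A+X$ is nearest to $A-X$.

(a) By \eqref{Gw},
$$
\|(A+X)^{(g)}-(A-X)\|^2=4\|X\|^2+4\la X,Xw+wX\ra+\|\nabla w+Xw+wX\|^2\,.
$$
In the middle term, $w$ is paired with the symmetric endomorphisms
$\sum_iX_i^TX_i$ and $\sum_iX_iX_i^T$, where the $X_i$ are components in an
orthonormal frame. Since $w+w^T=-w^Tw$, this term is
$O(\varepsilon^2\|w\|^2)$. The right hand side is thus at least
$4\|X\|^2+\frac12\|\nabla w\|^2-C\varepsilon^2\|w\|^2$. Now apply Lemma
\ref{LPoin}.

(b) For bounded $\xi$, the function
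$s\mapsto\|(A+X)^{(\exp s\xi)}-(A-X)\|^2$ has a minimum at $0$. By
\eqref{Gexp}, its coefficient of $s^2$ is
$$
\|\nabla_{A+X}\xi\|^2-2\la X,[\xi,\nabla_{A+X}\xi]\ra
=\la\nabla_{A+X}\xi,\nabla_{A-X}\xi\ra=\|\xi\|_A^2-\|[X,\xi]\|^2\,.
$$
This is nonnegative. The general case follows by truncation.
\end{proof}

\subsection{The Curvature}

Let $A$ be irreducible. We call $X\in H_A$ {\it tame} if $\xi\mapsto[X,\xi]$
is bounded from $W_A$ to $L^2$. Bounded horizontal forms are tame. For tame $X$
and $Y\in H_A$, define $\xi_A(X,Y)\in W_A$ by
\begin{equation}\label{Gxi}
\la\xi_A(X,Y),\zeta\ra_A=\la[\zeta,X],Y\ra\,,\qquad\zeta\in W_A\,.
\end{equation}
This expression is bilinear, and antisymmetric on tame forms. For smooth data,
$$
\xi_A(X,Y)=\Delta_A^{-1}b(X,Y)\,,\qquad
b(X,Y)=\sum\nolimits_i[X_i,Y_i]\,,\qquad\Delta_A=\nabla_A^*\nabla_A\,,
$$
and for orthonormal $X,Y$ the sectional curvature of the generic stratum is
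$3\|\xi_A(X,Y)\|_A^2$ \cite{Singer,BV}.

\begin{Lemma}\label{Lexp}
Let $X\in H_A$ be tame, $Y\in H_A$ and $\xi=\xi_A(X,Y)$. As $t\to0$,
$$
\|\Pi_{A+tX}Y\|^2=\|Y\|^2-t^2\|\xi\|_A^2+2t^3\la\nabla_A\xi,[X,\xi]\ra+O(t^4)\,.
$$
\end{Lemma}
\begin{proof}
With the supremum taken over smooth $\zeta$,
$$
\|Y\|^2-\|\Pi_{A+tX}Y\|^2
=\sup_\zeta\left\{2\la Y,\nabla_{A+tX}\zeta\ra-\|\nabla_{A+tX}\zeta\|^2\right\}.
$$
Here $\la Y,\nabla_{A+tX}\zeta\ra=-t\la\xi,\zeta\ra_A$. As $X$ is tame,
$\|\nabla_{A+tX}\zeta\|^2=\la\zeta,L_t\zeta\ra_A$, where $L_t=1+tB_1+t^2B_2$
with bounded symmetric operators $B_i$ on $W_A$, and
$\la\zeta,B_1\zeta\ra_A=2\la\nabla_A\zeta,[X,\zeta]\ra$. For small $t$ the
supremum equals $t^2\la\xi,L_t^{-1}\xi\ra_A$. Expanding $L_t^{-1}$ gives the
assertion.
\end{proof}

\section{Oscillating Forms}
\label{Sosc}

In this section $A$ is irreducible. Let $\theta$ be a coordinate function on a
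coordinate ball $O\subset M$. An {\it amplitude} is a form $Y$ of class $L^2$
which vanishes outside $O$ and annihilates the gradient of $\theta$. Nonzero
amplitudes exist because $d\geq2$. We write $Y^{(n)}=\sqrt2\cos(n\theta)\,Y$.
By the Riemann--Lebesgue lemma, $Y^{(n)}\rightharpoonup0$ and
$\|Y^{(n)}\|\to\|Y\|$.

\begin{Lemma}\label{Losc}
For every amplitude $Y$, $(1-\Pi)Y^{(n)}\to0$ in $L^2$.
\end{Lemma}
\begin{proof}
By approximation we may assume that $Y$ is smooth with compact support in $O$.
Then $\nabla^*Y\in L^2$, and $\nabla^*Y^{(n)}=\sqrt2\cos(n\theta)\nabla^*Y$
tends weakly to $0$ in $L^2$. Hence it tends to $0$ in the norm of the dual of
$W_A$. This norm equals $\|(1-\Pi)Y^{(n)}\|$.
\end{proof}

If $A$ is smooth, then $\Pi$ preserves smoothness. So the space $H_A^\infty$ of
smooth horizontal forms is dense in $H_A$.

\begin{Lemma}\label{Lsmooth}
Let $A$ be smooth.

{\rm(a)} If $Z\in H_A^\infty$ and $X_n\rightharpoonup0$ in $H_A$, then
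$\xi_A(Z,X_n)\to0$ in $W_A$.

{\rm(b)} For every smooth section $\sigma$ there are uniformly bounded, weakly
null sequences $X_n,Y_n\in H_A^\infty$ with $\xi_A(X_n,Y_n)\to\sigma$ in $W_A$.
\end{Lemma}
\begin{proof}
(a) We have $b(Z,X_n)\rightharpoonup0$ in $L^2$, and $\Delta_A^{-1}:L^2\to W_A$
is compact.

(b) The sections with this property are closed under addition. Indeed, given
two pairs of sequences, add a sufficiently sparse subsequence of the second
pair to the first. By (a), the mixed terms tend to $0$.

Since $[\g,\g]=\g$, the section $\Delta_A\sigma$ is a finite sum of terms
$\chi^2[u,v]$, where $u,v$ are smooth sections and the smooth function $\chi$
has compact support in a coordinate ball. Such a term equals $b(X,Y)$ for the
amplitudes $X=\chi\beta\otimes u$ and $Y=\chi\beta\otimes v$, where $\beta$ is
a smooth unit $1$-form orthogonal to $\diff\theta$. So we may assume
$\Delta_A\sigma=b(X,Y)$. Put $X_n=\Pi X^{(n)}$ and $Y_n=\Pi Y^{(n)}$. The
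sections $\nabla^*X^{(n)}$ tend weakly to $0$ in $L^p$ for $d<p<\infty$, and
$\Delta_A^{-1}:L^p\to C^1$ is compact. Hence $X_n-X^{(n)}\to0$ uniformly, and
likewise for $Y$. It follows that $b(X_n,Y_n)\rightharpoonup b(X,Y)$ in $L^2$,
so that $\xi_A(X_n,Y_n)\to\sigma$.
\end{proof}

For a connection which is only square integrable, $\Pi$ need not preserve
boundedness. The following estimate serves as a substitute.

\begin{Lemma}\label{Lweight}
There is $C$ such that, for all bounded forms $Y$ and all functions
$\psi\in W^{1,2}(M)$,
$$
\|\psi\,(1-\Pi)Y\|\leq C\,\|Y\|_\infty\|\psi\|_{W^{1,2}}\,.
$$
\end{Lemma}
\begin{proof}
Let $\|Y\|_\infty\leq1$ and $(1-\Pi)Y=\nabla\zeta$. Then
\begin{equation}\label{Gweak}
\la\nabla\zeta,\nabla\kappa\ra=\la Y,\nabla\kappa\ra\,,\qquad\kappa\in W_A\,.
\end{equation}
We first bound $\zeta$ by Stampacchia's method. Take $\kappa=\zeta-\zeta_R$ and
let $\mu(R)$ be the measure of $\{|\zeta|>R\}$. Outside this set
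$\nabla\kappa=0$. On it, with $\nu=\zeta/|\zeta|$,
$$
(\nabla\zeta_R,\nabla\kappa)=R\,(|\zeta|-R)\,|\nabla\nu|^2\geq0\,.
$$
Hence $\|\nabla\kappa\|^2\leq\la Y,\nabla\kappa\ra\leq
\mu(R)^{1/2}\|\nabla\kappa\|$. By the inequalities of Kato and Sobolev,
$\|(|\zeta|-R)_+\|_{L^q}\leq C\mu(R)^{1/2}$ for a fixed $q>2$. Thus
$$
\mu(S)\leq C^q(S-R)^{-q}\mu(R)^{q/2}\,,\qquad S>R\geq0\,.
$$
As $q/2>1$, a nonincreasing function with this property vanishes beyond some
$R_0$ depending only on $C$, $q$ and $\vol M$ \cite[Lemme 4.1]{Stampacchia}. So
$|\zeta|\leq R_0$.

For bounded $\psi$, take $\kappa=\psi^2\zeta$ in \eqref{Gweak}. This gives
$$
\|\psi\nabla\zeta\|^2\leq\|\psi\|\,\|\psi\nabla\zeta\|
+2R_0\|\diff\psi\|\left(\|\psi\|+\|\psi\nabla\zeta\|\right),
$$
which implies the estimate. The general case follows by truncation.
\end{proof}

\begin{Lemma}\label{Lbound}
Let $\mathcal V$ be a dense subspace of $H_A$ consisting of tame forms, and let
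$\eta\in W_A$. If $|\la[\eta,Z],V\ra|\leq c\,\|Z\|\,\|V\|$ for all
$Z,V\in\mathcal V$, then $|\eta|_\op\leq c$ almost everywhere.
\end{Lemma}
\begin{proof}
For $Z\in\mathcal V$ we have $[\eta,Z]\in L^2$, so the hypothesis extends to
all $V\in H_A$. Take $V=\Pi Y$ with bounded $Y$. By Lemma \ref{Lweight} with
$\psi=|\eta|$, also $[\eta,\Pi Y]\in L^2$. Since
$\la[\eta,Z],\Pi Y\ra=-\la Z,[\eta,\Pi Y]\ra$, we obtain
\begin{equation}\label{Gbound}
\|\Pi[\eta,\Pi Y]\|\leq c\,\|Y\|\,.
\end{equation}
Now let $Y$ be a bounded amplitude. Then $[\eta,(1-\Pi)Y^{(n)}]\to0$ in $L^2$.
For $\eta_R$ in place of $\eta$ this follows from Lemma \ref{Losc}, and by
Lemma \ref{Lweight} the contribution of $\eta-\eta_R$ is small for large $R$,
uniformly in $n$. Moreover, $[\eta,Y]$ is an amplitude, so
$(1-\Pi)[\eta,Y^{(n)}]\to0$. Inserting $Y^{(n)}$ into \eqref{Gbound} and
passing to the limit gives $\|[\eta,Y]\|\leq c\|Y\|$. This applies to
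$Y=\beta\otimes v$, with $\beta$ as above and $v$ any bounded section supported
in $O$. The assertion follows.
\end{proof}

\section{Reconstruction from the Curvature}
\label{Srec}

In this section we make the following assumption.
\begin{quote}
(C) $A\in\con$ is smooth and irreducible, $A'\in\con'$ is irreducible, and
$U:H_A\to H_{A'}$ is a surjective linear isometry. For all
$X,Y\in H_A^\infty$, the form $UX$ is tame and
$\|\xi_{A'}(UX,UY)\|_{A'}=\|\xi_A(X,Y)\|_A$.
\end{quote}
We abbreviate $\xi(X,Y)=\xi_A(X,Y)$ and $\xi'(X,Y)=\xi_{A'}(UX,UY)$. For a
bounded section $\zeta$ of $E$, let $T_\zeta$ be the operator
$Z\mapsto\Pi_A[\zeta,Z]$ on $H_A$. Define $T'_\eta$ on $H_{A'}$ in the same
way.

\subsection{The Infinitesimal Gauge Transformations}

\begin{Lemma}\label{LPhi}
There is a surjective linear isometry $\Phi:W_A\to W_{A'}$ with
$\Phi\,\xi(X,Y)=\xi'(X,Y)$ for all $X,Y\in H_A^\infty$. If $\zeta$ is smooth,
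then $\Phi\zeta$ is bounded and $UT_\zeta=T'_{\Phi\zeta}U$.
\end{Lemma}
\begin{proof}
Consider the following $4$-linear form on $H_A^\infty$:
$$
D(X,Y,Z,V)=\la\xi(X,Y),\xi(Z,V)\ra_A-\la\xi'(X,Y),\xi'(Z,V)\ra_{A'}\,.
$$
It is antisymmetric in each pair of arguments and symmetric under exchange of
the pairs. By (C), $D(X,Y,X,Y)=0$, and polarization gives $D(X,Y,X,V)=0$.
Hence $D$ is totally antisymmetric. If $X_n,Y_n\in H_A^\infty$ are weakly null,
then Lemma \ref{Lsmooth}(a) and (C) imply
\begin{equation}\label{GD}
D(X_n,Y_n,Z,V)=-D(X_n,Z,Y_n,V)\longrightarrow0\,.
\end{equation}

For each smooth $\sigma$ choose $X_n,Y_n$ as in Lemma \ref{Lsmooth}(b). The
sequence $\xi'(X_n,Y_n)$ is bounded. Passing to a subsequence, we may assume
that it has a weak limit, which we call $\Phi\sigma$. By \eqref{GD},
\begin{equation}\label{Gpair}
\la\Phi\sigma,\xi'(Z,V)\ra_{A'}=\la\sigma,\xi(Z,V)\ra_A\,.
\end{equation}
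Letting $(Z,V)$ run through the sequence chosen for another smooth section
$\tau$, we find $\la\Phi\sigma,\Phi\tau\ra_{A'}=\la\sigma,\tau\ra_A$. So $\Phi$
is linear and extends to an isometric embedding of $W_A$. For
$\sigma=\xi(Z,V)$, \eqref{Gpair} and (C) give equality in the Cauchy--Schwarz
inequality. Hence $\Phi\,\xi(Z,V)=\xi'(Z,V)$.

By \eqref{Gxi}, Eq.~\eqref{Gpair} reads
$\la[\Phi\sigma,UZ],UV\ra=\la[\sigma,Z],V\ra$. Lemma \ref{Lbound}, applied to
$\mathcal V=UH_A^\infty$, shows that $\Phi\sigma$ is bounded. Then
$UT_\sigma=T'_{\Phi\sigma}U$. Finally, if $\eta\in W_{A'}$ is orthogonal to the
image of $\Phi$, then $\la[\eta,UZ],UV\ra=\la\eta,\xi'(Z,V)\ra_{A'}=0$ for all
$Z,V\in H_A^\infty$. Lemma \ref{Lbound} with $c=0$ yields $\eta=0$.
\end{proof}

\subsection{The Points of the Base Manifold}

We fix an isometric embedding $M\subset\RR^m$, with coordinates
$x^1,\dots,x^m$.

\begin{Lemma}\label{Lloc}
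There are a Borel map $\varphi:M'\to M$ and a measurable family of Lie algebra
isomorphisms $\Phi_y:E_{\varphi(y)}\to E'_y$ such that, for every smooth
$\zeta$,
$$
(\Phi\zeta)(y)=\Phi_y\,\zeta(\varphi(y))\quad\text{for almost all }y\in M'.
$$
\end{Lemma}
\begin{proof}
Let $\zeta_1,\dots,\zeta_r$ be smooth sections and let $p$ be a real polynomial
in $r$ noncommuting variables. Put $S=p(\ad\zeta_i)$ and
$S'=p(\ad\Phi\zeta_i)$. We claim that
\begin{equation}\label{Gsymb}
\operatorname{ess\,sup}|S'|_\op\leq\sup|S|_\op\,.
\end{equation}
For a smooth section $N$ of $\End E$, $X\in H_A$ and $\kappa\in W_A$ one has
$\la NX,\nabla\kappa\ra=-\la X,(\nabla N^T)\kappa\ra$. Since $W_A\to L^2$ is
compact, so is $(1-\Pi)N\Pi$. Hence $p(T_{\zeta_i})$ differs from $\Pi S\Pi$ by
a compact operator. On the other hand, let $Y$ be an amplitude on $M'$.
Repeated use of Lemma \ref{Losc} gives
$$
p(T'_{\Phi\zeta_i})\,\Pi_{A'}Y^{(n)}=S'Y^{(n)}+o(1)\,.
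$$
The left hand side equals $U\,p(T_{\zeta_i})\,U^{-1}\Pi_{A'}Y^{(n)}$, and
$U^{-1}\Pi_{A'}Y^{(n)}$ is weakly null. In the limit,
$\|S'Y\|\leq\sup|S|_\op\,\|Y\|$. This proves \eqref{Gsymb}.

Consequently, $\Psi:S\mapsto S'$ is a well defined contractive unital
homomorphism on the algebra generated by the operators $\ad\zeta$. By
\eqref{Gframe}, this algebra contains every $f\in C^\infty(M)$, because
$f=-\sum_j\ad(fe_j)\ad e_j$. The endomorphism $\Psi(f)$ commutes with all
$\ad\Phi\zeta$, and the sections $\Phi\zeta$ are dense in $L^2(E')$. Since the
complexification of $\g'$ is simple, $\Psi(f)$ is a real function on $M'$.

Put $\varphi=(\Psi(x^1),\dots,\Psi(x^m))$. Then $\Psi(f|_M)=f\circ\varphi$ for
polynomials $f$, and by uniform approximation for all smooth $f$ on $\RR^m$.
Taking $f$ with zero set $M$, we see that $\varphi$ has values in $M$ almost
everywhere. Since $\Psi$ is multiplicative,
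$$
\Phi(f\zeta)=(f\circ\varphi)\,\Phi\zeta\,,\qquad
\Phi[\zeta,\kappa]=[\Phi\zeta,\Phi\kappa]\,.
$$
Define $\Phi_yv=\sum_j(v,e_j)\,(\Phi e_j)(y)$ for $v\in E_{\varphi(y)}$. The
first identity gives the asserted formula. The second, applied to the $e_j$,
shows that almost every $\Phi_y$ is a homomorphism. Almost every $\Phi_y$ is
onto, as the $\Phi\zeta$ are dense in $L^2(E')$, and hence injective, as $\g$
is simple.
\end{proof}

Note that the $\Phi_y$ preserve Killing forms, so they are isometric.

\subsection{The Metric of the Base Manifold}

\begin{Lemma}\label{Lphi}
One has $d'=d$, and $\varphi$ coincides almost everywhere with an isomorphism
$M'\to M$.
\end{Lemma}
\begin{proof}
For smooth $f$ we have
$(\dim\g)\,f\circ\varphi=\sum_j(\Phi(fe_j),\Phi e_j)\in W^{1,2}(M')$. Thus
$\varphi$ is of class $W^{1,2}$. The Leibniz rule gives
$$
\la f\zeta,h\kappa\ra_A+\la h\zeta,f\kappa\ra_A
-\la fh\zeta,\kappa\ra_A-\la\zeta,fh\kappa\ra_A
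=2\int_M(\diff f,\diff h)(\zeta,\kappa)\,,
$$
and the same identity holds on $M'$ for bounded functions and sections of class
$W^{1,2}$. Take $\zeta=\psi e_j$, $\kappa=e_j$ and sum over $j$. As $\Phi$ is
isometric,
\begin{equation}\label{Genergy}
\int_M\psi\,(\diff f,\diff h)
=\int_{M'}(\psi\circ\varphi)\,
\big(\diff(f\circ\varphi),\diff(h\circ\varphi)\big)
\end{equation}
for all smooth $f,h,\psi$. This is an equality of finite measures on $M$, so it
holds for all bounded Borel functions $\psi$.

Next, we claim:
\begin{quote}
($*$) Every $h'\in C^\infty(M')$ is the $W^{1,2}$-limit of a uniformly bounded
sequence $h_n\circ\varphi$ with $h_n\in C^\infty(M)$.
\end{quote}
Given a smooth section $\eta$ of $E'$, choose smooth $\zeta_n$ with
$\Phi\zeta_n\to\eta$ in $W_{A'}$. Let $\chi$ be a smooth cutoff function equal
to $1$ near the range of $|\eta|^2$. The sections
$\Phi(\chi(|\zeta_n|^2)\zeta_n)=\chi(|\Phi\zeta_n|^2)\Phi\zeta_n$ are uniformly
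bounded and still converge to $\eta$ in $W_{A'}$. Now ($*$) follows, because
$h'$ is a finite sum of pointwise scalar products of smooth sections, and
$(\Phi\zeta,\Phi\kappa)=(\zeta,\kappa)\circ\varphi$.

Apply ($*$) to the coordinates of an embedding of $M'$, and pass to
subsequences which converge almost everywhere together with their
differentials. This shows that there is a Borel set $M'_0\subset M'$ of full
measure on which $\varphi$ is injective and at whose points $\diff\varphi$ is
injective. Put $\lambda^2=|\diff\varphi|^2/d$. Summing \eqref{Genergy} over
$f=h=x^i$ gives
\begin{equation}\label{Gmeas}
\int_M\psi=\int_{M'}(\psi\circ\varphi)\,\lambda^2\,.
\end{equation}
An injective Borel map sends Borel sets to Borel sets. So every bounded Borel
function on $M'_0$ has the form $\psi\circ\varphi$. Comparing \eqref{Genergy}
with \eqref{Gmeas}, we obtain almost everywhere
$$
\big(\diff(f\circ\varphi),\diff(h\circ\varphi)\big)
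=\lambda^2\,(\diff f,\diff h)\circ\varphi\,.
$$
Hence $\diff\varphi$ is also surjective. Thus $d'=d$, and $\diff\varphi$ is
conformal with factor $\lambda>0$.

After removing a null set, $M'_0$ is a countable union of Borel sets on which
$\varphi$ is Lipschitz, and the area formula applies
\cite[3.1.8, 3.2.5]{Federer}. For Borel sets $B\subset M'_0$ it gives
$\vol\varphi(B)=\int_B\lambda^d$, whereas \eqref{Gmeas} gives
$\vol\varphi(B)=\int_B\lambda^2$. Therefore $\lambda=1$ almost everywhere if
$d\geq3$.

From \eqref{Genergy} and \eqref{Gmeas} we get
$$
\int_{M'}\big(\diff(f\circ\varphi),\diff(h\circ\varphi)\big)
=\int_Mh\,\Delta f=\int_{M'}\lambda^2\,(h\,\Delta f)\circ\varphi\,,
$$
where $\Delta=\diff^*\diff$. By ($*$), it follows that
\begin{equation}\label{Gharm}
\Delta'(f\circ\varphi)=\lambda^2\,(\Delta f)\circ\varphi
\end{equation}
in the sense of distributions. If $d\geq3$, bootstrapping with $f=x^i$ shows
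that $\varphi$ is smooth. So it is a local isometry.

If $d=2$, then \eqref{Gharm} with $f=x^i$ is the harmonic map equation, because
$\diff\varphi$ is conformal and $\Delta x$ is, up to sign, the trace of the
second fundamental form of $M$. By H\'elein's theorem \cite{Helein}, a weakly
harmonic map of class $W^{1,2}$ from a surface to a closed Riemannian manifold
is smooth. In conformal coordinates on both surfaces, \eqref{Gharm} says that
$\varphi_z$ and $\overline{\varphi_{\bar z}}$ are holomorphic, and conformality
says that their product vanishes. Hence $\varphi$ is locally a nonconstant
holomorphic or antiholomorphic map.

In both cases $\varphi$ is smooth and open. Being injective off a null set, it
is injective. It is onto, since $M'$ is compact and $M$ is connected. For $d=2$
it remains to note that an injective holomorphic map has no critical points.
\end{proof}

\subsection{The Reconstruction Theorem}

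\begin{Theorem}\label{Trec}
Assume {\rm(C)}. Then there is a geometric equivalence with $\Phi_*A=A'$ and
$\Phi_*\xi_A(X,Y)=\xi_{A'}(UX,UY)$ for all $X,Y\in H_A^\infty$.
\end{Theorem}
\begin{proof}
By Lemma \ref{Lphi} we may identify $M'$ with $M$. The family $\Phi_y$ maps
smooth sections to bounded sections of class $W^{1,2}$, so it is of class
$W^{1,2}$. Hence it defines a geometric equivalence. Write
$\Phi_*^{-1}A'=A+a$. By Lemma \ref{LPhi},
$\la\nabla_{A+a}\zeta,\nabla_{A+a}\kappa\ra=\la\nabla_A\zeta,\nabla_A\kappa\ra$
for smooth $\zeta,\kappa$. Apply this to the pairs $(f\zeta,\kappa)$ and
$(\zeta,f\kappa)$ and subtract. The result is
$$
0=\la\diff f\otimes\zeta,[a,\kappa]\ra-\la[a,\zeta],\diff f\otimes\kappa\ra
=2\la a,\diff f\otimes[\kappa,\zeta]\ra\,.
$$
The forms $\diff f\otimes[\kappa,\zeta]$ span all smooth forms. Thus $a=0$. The
last assertion is contained in Lemma \ref{LPhi}.
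\end{proof}

\begin{Corollary}\label{Ccurv}
Let $A$ and $A'$ be smooth and irreducible. If some linear isometry of
$H_A^\infty$ onto $H_{A'}^\infty$ preserves sectional curvature, then a smooth
geometric equivalence carries $A$ to $A'$.
\end{Corollary}
\begin{proof}
The continuous extension of the isometry satisfies (C). Smoothness follows
from (R).
\end{proof}

\section{Characterization of the Isometries}
\label{Siso}

Let $F$ be an isometry from a nonempty open subset $\mathcal U\subset\orb(P)$
onto an open subset $\mathcal U'\subset\orb(P')$. By Lemma \ref{Lopen}, there
are a smooth irreducible $A$ and an irreducible $A'$ with $F[A]=[A']$. Choose
$r>0$ such that the open balls of radius $r$ about $[A]$ and $[A']$ lie in
$\mathcal U$ and $\mathcal U'$ and consist of irreducible orbits. Then $F$ maps
the first ball onto the second.

\subsection{The Linearization Lemma}

\begin{Lemma}\label{Llin}
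There is a map $U$ satisfying {\rm(C)} and the following conditions.

{\rm(a)} If $A+Y$ is nearest to $A$ and $\|Y\|<r$, then $F[A+Y]=[A'+UY]$.

{\rm(b)} $\|[UX,\eta]\|\leq C\|X\|_\infty\|\eta\|_{A'}$ for all
$X\in H_A^\infty$ and $\eta\in W_{A'}$.

{\rm(c)} For $X,Y\in H_A^\infty$, $\xi=\xi_A(X,Y)$ and $\xi'=\xi_{A'}(UX,UY)$,
$$
\la\nabla_A\xi,[X,\xi]\ra=\la\nabla_{A'}\xi',[UX,\xi']\ra\,.
$$
\end{Lemma}
\begin{proof}
Take $\varepsilon$ as in Lemma \ref{Ltwo}(a), so small that
$\varepsilon(\vol M)^{1/2}<r$. Let $\mathcal B$ be the set of
$X\in H_A^\infty$ with $\|X\|_\infty<\varepsilon$. For $X\in\mathcal B$, the
curve $F[A+tX]$, $|t|\leq1$, is a shortest path of speed $\|X\|$. By Lemma
\ref{Lpath} it equals $[A'+t\,UX]$ for a unique $UX\in H_{A'}$ of norm $\|X\|$.
Lemma \ref{Ltan}, applied at $A$ and at $A'$, gives $\|UX-UY\|=\|X-Y\|$ on
$\mathcal B$. So $U$ preserves scalar products, and it extends to a linear
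isometric embedding $H_A\to H_{A'}$. Lemma \ref{Ltwo}(b), applied at $A'$,
gives (b).

By Lemma \ref{Lpath}, $F$ carries the shortest paths $[A+tY]$,
$0\leq t\leq1$, of speed $\|Y\|<r$ onto the shortest paths $[A'+tY']$,
$0\leq t\leq1$, of speed $\|Y'\|<r$. For corresponding paths,
$\|Y'\|=\|Y\|$, and Lemma \ref{Ltan} gives $\|Y'-UX\|=\|Y-X\|$ for all
$X\in\mathcal B$. Thus the projection of $Y'$ onto the image of $U$ is $UY$.
Comparing norms, we find $Y'=UY$. This proves (a). It also shows that the image
of $U$ contains every $Y'$ with $\|Y'\|<r$ for which $A'+Y'$ is nearest to
$A'$. By the second assertion of Lemma \ref{Ltan}, these forms span a dense
subspace of $H_{A'}$. Hence $U$ is onto.

Finally, let $X,Y\in H_A^\infty$. For small $s$ and $t$ we have
$F[A+tX+sY]=[A'+t\,UX+s\,UY]$. Lemma \ref{Ltan}, applied at $A+tX$ and at
$A'+t\,UX$, yields
$$
\|\Pi_{A+tX}Y\|=\|\Pi_{A'+tUX}UY\|\,.
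$$
We expand both sides by Lemma \ref{Lexp}. The coefficients of $t^2$ give (C),
and those of $t^3$ give (c).
\end{proof}

\subsection{The Rigidity Theorem}

\begin{Theorem}\label{Tmain}
Let $F$ be an isometry from a nonempty open subset of $\orb(P)$ onto an open
subset of $\orb(P')$. Then $d'=d$, $G'\cong G$, and $F$ is the restriction of
the isometry induced by a geometric equivalence. This equivalence is unique up
to composition with elements of $\gau'$.
\end{Theorem}
\begin{proof}
By Lemma \ref{Llin} and Theorem \ref{Trec}, after composing $F$ with a
geometric equivalence we may assume that $P'=P$, $A'=A$ and
$\xi_A(UX,UY)=\xi_A(X,Y)$ for all $X,Y\in H_A^\infty$. We have to show that $F$
is the identity.

First, we prove $U=1$. Condition (c) of Lemma \ref{Llin} now reads
$$
\la\nabla\xi,[(1-U)X,\xi]\ra=0\,,\qquad\xi=\xi_A(X,Y)\,.
$$
Let $Z\in H_A^\infty$, let $\sigma$ be a smooth section, and take $X_n,Y_n$ as
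in Lemma \ref{Lsmooth}(b). We insert $X=Z+X_n$ and $Y=Y_n$. By Lemma
\ref{Lsmooth}, $\xi\to\sigma$ in $W_A$. The forms $(1-U)(Z+X_n)$ converge
weakly to $(1-U)Z$, and by Lemma \ref{Llin}(b) they are tame with a common
constant. In the limit we obtain $\la(1-U)Z,[\sigma,\nabla\sigma]\ra=0$. By
polarization, $(1-U)Z$ is orthogonal to
$$
q(\sigma,\tau)=[\sigma,\nabla\tau]+[\tau,\nabla\sigma]
$$
for all smooth $\sigma,\tau$. Since
$q(f\sigma,\tau)-q(\sigma,f\tau)=2\,\diff f\otimes[\tau,\sigma]$, these forms
span all smooth forms. Thus $U=1$. By Lemma \ref{Llin}(a), $F$ is the identity
on the ball of radius $r$ about $[A]$.

Next, let $p$ be any other point in the domain of $F$. Choose a shortest path
from $[A]$ to $p$, and an interior point $p_1$ of this path inside the ball.
The points $F(p)$ and $p$ have the same distance from $[A]$ and the same
distance from $p_1$. So the segment from $[A]$ to $p_1$ also extends to a
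shortest path, of the same length, ending at $F(p)$. Shortest paths do not
branch, and therefore $F(p)=p$.

As for uniqueness, suppose that a geometric equivalence induces the identity
near the orbit of a smooth irreducible $A$. After a gauge transformation,
$\Phi_*A=A$. For $X\in H_A^\infty$ with small $\|X\|_\infty$, both $A+X$ and
$A+\Phi_*X$ are representatives of $[A+X]$ nearest to $A$. By Lemmas
\ref{Ltwo}(a) and \ref{Lpath}, $\Phi_*X=X$. Then $\Phi_*$ fixes all
$\xi_A(X,Y)$ with $X,Y\in H_A^\infty$, and by Lemma \ref{Lsmooth}(b) it fixes
all smooth sections. Hence $\varphi$ and $\Phi$ are the identity.
\end{proof}

\begin{Corollary}\label{CSob}
Let $2k>\max(d,d')$, and equip $\orb^k(P)$ and $\orb^k(P')$ with the
$L^2$-distance. Every isometry from a nonempty open subset of $\orb^k(P)$ onto
an open subset of $\orb^k(P')$ is induced by a geometric equivalence of class
$W^{k+1,2}$. It therefore extends to an isometry $\orb^k(P)\to\orb^k(P')$. This
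extension maps strata onto strata and preserves the partial ordering of orbit
types.
\end{Corollary}
\begin{proof}
The isometry extends to the closures of the two sets in the completions, and
the extension maps a small open ball onto an open ball. On this ball it is
induced by a geometric equivalence. The argument with $p$ and $p_1$ in the
preceding proof shows that the same holds on the whole domain. After
composition with an element of $\gau'$, the equivalence carries one connection
of class $W^{k,2}$ into another. By (R) it is of class $W^{k+1,2}$. So it
identifies the two spaces of connections of class $W^{k,2}$ together with the
groups acting on them. In particular, it maps stabilizers onto stabilizers.
\end{proof}

\noindent{\it Remarks:}

1. For $d\geq3$, a geometric equivalence preserves the Yang--Mills functional.
Thus every transformation of the configuration space which preserves the
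kinetic metric also preserves the magnetic energy.

2. The hypotheses on $d$ and $G$ cannot simply be dropped. For $d=1$ the orbit
space is the Weyl alcove of $G$. The abelian case was mentioned in the
introduction. For a product of groups the orbit space is a metric product, and
$\Aut M$ acts on each factor separately.

\subsection{The Isometry Group}

The group $H^1(M,Z(G))$ of centre symmetries acts on isomorphism classes of
$G$-bundles by multiplying transition functions. The groups $\Aut M$ and
$\Out G$ act by transport of structure.

\begin{Theorem}\label{Tgroup}
There is an isomorphism
$$
\Isom\orb(M,G)\;\cong\;H^1(M,Z(G))\rtimes\left(\Aut M\times\Out G\right).
$$
The isometry group of $\orb^k(P)$ is the subgroup which fixes the isomorphism
class of $P$.
\end{Theorem}
\begin{proof}
By Theorem \ref{Tmain}, the isometry group is the quotient of
$W^{1,2}(M,\Aut\g)\rtimes\Aut M$ by the image of $W^{1,2}(M,G)$. We have
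$\Aut\g=(G/Z(G))\rtimes\Out G$, and a map of class $W^{1,2}$ from a connected
manifold to a finite set is constant. So it remains to identify the quotient of
$W^{1,2}(M,G/Z(G))$ by the image of $W^{1,2}(M,G)$ with $H^1(M,Z(G))$.

A map of class $W^{1,2}$ from a ball to a closed manifold has a lift of class
$W^{1,2}$ to the universal covering \cite{BC}. Lifts over the members of a good
cover of $M$ differ by constants in $Z(G)$. This defines a homomorphism to
$H^1(M,Z(G))$, whose kernel consists of the maps which lift globally. Given a
cocycle, apply Proposition \ref{Ptriv} to the $G$-bundle having it as
transition functions. The resulting section projects to a map $M\to G/Z(G)$
with the given class. Hence the homomorphism is onto.

By Proposition \ref{Ptriv}, each $\orb^k(P)$ is a dense subset of $\orb(M,G)$.
This subset depends only on the isomorphism class of $P$, and by (R) different
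classes give disjoint subsets. The group just computed permutes these subsets
according to its action on bundles. Since every isometry of $\orb^k(P)$ extends
uniquely to the completion, the second assertion follows.
\end{proof}

\section{Example: Isometries and Orbit Types for $\SU2$}

Let $M$ be orientable with $d\leq4$. Then $\SU n$-bundles are classified by
$c_2(P)\in H^4(M,\ZZ)$. This class is unchanged by complex conjugation. A centre
symmetry changes it by a torsion class, and $H^4(M,\ZZ)$ has no torsion. Theorem
\ref{Tgroup} gives
$$
\Isom\orb^k(P)\cong H^1(M,\ZZ_n)\rtimes
\left(\{\varphi\in\Aut M:\varphi^*c_2(P)=c_2(P)\}\times\Out\SU n\right).
$$
The last factor is $\ZZ_2$ for $n\geq3$ and trivial for $n=2$. For $n=2$, the
nongeneric strata correspond to reductions of $P$ to $\mathrm U1$ and to
$\ZZ_2$. In \cite{RSV2} they are labelled by classes
$\pm\alpha\in H^2(M,\ZZ)$ and $\xi\in H^1(M,\ZZ_2)$, respectively. A centre
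symmetry $z$ tensors the associated vector bundle with a flat line bundle. So it
acts by $\alpha\mapsto\alpha+\beta_2(z)$ and $\xi\mapsto\xi+z$, where $\beta_2$
is the Bockstein homomorphism. We go through the three manifolds treated in
\cite{RSV2}.

\paragraph{$M=\mathrm S^4$:} For the round metric, the isometry group is
$\mathrm O5$ if $c_2(P)=0$ and $\mathrm{SO}5$ otherwise. All sectors with
$c_2(P)\neq0$ consist of a single stratum, and all sectors have the same
completion. Nevertheless, by Corollary \ref{CSob}, two sectors contain
isometric balls only if their instanton numbers agree up to sign. For a metric
without symmetries, the isometry group of every sector is trivial.

\paragraph{$M=\mathrm S^2\times\mathrm S^2$:} For trivial $P$, the
$\mathrm U1$-strata have the labels $\pm(a,0)$ and $\pm(0,a)$, and the Hasse
diagram has a symmetry exchanging the two series. For a product of round
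spheres, an isometry of $M$ acts on the labels by signs, and can exchange the
factors only if the radii agree. Hence this symmetry of the diagram comes from
an isometry of the orbit space precisely when the radii are equal.

\paragraph{$M=\mathrm L^3_{2p}\times\mathrm S^1$:} For trivial $P$, the group
$H^1(M,\ZZ_2)\cong\ZZ_2\times\ZZ_2$ permutes the four minimal strata simply
transitively. The $\mathrm U1$-strata have labels $a=0,\dots,p$, and the centre
symmetries with $\beta_2(z)\neq0$ act on them by $a\mapsto p-a$. So the
reflection symmetry of this Hasse diagram is realized by an isometry, whatever
the metric on $M$.

\end{document}
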